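# Exact population-imbalance transition of a one-dimensional Fermi superfluid with a spin-selective Rydberg potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean-field numerics predict that a spin-dependent ultra long-range Rydberg molecule (ULRM) potential polarizes a one-dimensional Fermi superfluid below a critical pairing strength, and that the gap function then changes sign. We treat the problem without the mean-field approximation. For a short-range potential at a wall that is resonant for one spin, we derive the transition point and the Yu-Shiba-Rusinov (YSR) energy throughout the BCS-BEC crossover. The ground state acquires exactly one excess atom when the binding energy of the Rydberg molecule exceeds half that of a free pair. This condition is independent of the density. The YSR level lies inside the gap only in a finite window, which is also independent of the density. The derivation does not assume the string hypothesis. For potentials of arbitrary range and shape, we show that an odd imbalance forces a sign change of the exact pair amplitude.

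## I. Introduction

A local spin-polarization potential in a BCS superfluid binds in-gap YSR states [1]. When such a level crosses zero, the ground state gains an unpaired fermion [2]. Self-consistent calculations find that the order parameter then reverses its sign near the impurity [3]. Cold atoms offer a tunable setting for these effects [4].

Chien, Rittenhouse, Mistakidis, and Sadeghpour [5] proposed to generate the polarization potential with a Rydberg atom at the wall of a one-dimensional (1D) box. They solved the Bogoliubov-de Gennes (BdG) equation numerically for two potassium Rydberg states. As the pairing was weakened, $\Delta N=N_\uparrow-N_\downarrow$ jumped from 0 to 1 and the gap function developed a sign change of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) type. That work gives no formula for the critical coupling, and it omits the strong fluctuations of 1D systems.

Fluctuations have been included in low-energy field theories with a linear dispersion [6,7]. Pasnoori, Andrei, Rylands, and Azaria [7] showed that they confine YSR states to a window of couplings around a level crossing. Such theories do not reach the BEC side.

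The microscopic gas is integrable [8], also between hard walls [9,10]. Its finite-density equations are usually obtained by assuming that the Bethe roots form bound pairs, which is the string hypothesis. Integrable boundary fields are known for the Hubbard chain [11]. The closest lattice results [12,13] identify three thresholds for boundary roots of the repulsive chain, analogous to the values $\kappa=0,\eta,2\eta$ below. Those papers do not determine an imbalance transition.

Here we establish the following. Items (1)-(3) concern the contact limit of a potential that is resonant for one spin.

1. The ground state has $\Delta N=0$ or $1$.
2. There is a single transition, located at $a_{1D}=a_\uparrow-a_\downarrow$ for every density. Here $a_{1D}$ is the atom-atom scattering length and $a_\sigma$ are the scattering lengths of the ULRM potentials.
3. The YSR energy is given by Eq. (15) at all couplings and densities.
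4. For arbitrary bounded potentials, including those of Ref. [5], the pair amplitude has relative sign $(-1)^{\Delta N}$ at the two walls.

Sec. II defines the model and Sec. III solves it. Sec. IV derives the transition and the YSR energy, and Sec. V treats the sign change. Secs. VI and VII discuss experiments and open questions. Two appendices supply the longer derivations.

## II. Spin-dependent potentials and their contact limit

We set $\hbar=2m=1$ and place the Rydberg atom at the end $x=0$ of a hard-wall box of length $L$. The Hamiltonian is

$$
H=\int_0^L\!dx\Big[\sum_\sigma\psi_\sigma^\dagger(-\partial_x^2+V_\sigma)\psi_\sigma+U\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big],\tag{1}
$$

with $U=-4\eta$ and $\eta=1/a_{1D}>0$. A free pair has binding energy $2\eta^2$.

Beyond the range $R_0$ of $V_\sigma$, the zero-energy wave function is proportional to $x-a_\sigma$. We take the $\uparrow$ potential to have a level near threshold, so that $|a_\uparrow|\gg R_0$, while $a_\downarrow=O(R_0)$. Let $R_0$ be small compared with $a_{1D}$ and the interparticle distance. After the origin is shifted to $a_\downarrow$, the usual zero-range description replaces the potentials by

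$$
\psi_\uparrow'(0)=-\kappa\,\psi_\uparrow(0),\qquad \psi_\downarrow(0)=0,\qquad \kappa=\frac1{a_\uparrow-a_\downarrow}.\tag{2}
$$

We call Eq. (1) with $V_\sigma=0$, Eq. (2), and $\psi_\sigma(L)=0$ the contact model. On a half line it has a diatomic Rydberg molecule of binding energy $\kappa^2$ when $\kappa>0$. Deeper molecular levels are not part of the model.

We write $E_N$ for the lowest energy of $N$ atoms, minimized over all spin populations.

## III. Exact formalism for the contact model

### A. Spin of the ground state

For every $N$, $L$, $\eta$, and $\kappa$, the ground state is unique and

$$
\Delta N=0\quad(N\text{ even}),\qquad \Delta N=1\quad(N\text{ odd}).\tag{3}
$$

To show this we adapt the positivity argument of Marshall, Lieb, and Mattis [14]. In the region $0<x_1<\dots<x_N<L$, the wave function $\Psi$ takes values in $(\mathbb C^2)^{\otimes N}$. Its energy is

$$
\int|\nabla\Psi|^2-2\eta\sum_j\int_{x_j=x_{j+1}}|\Psi|^2-\kappa\int_{x_1=0}|\Psi|^2 .\tag{4}
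$$

Spins $j$ and $j+1$ must form a singlet at $x_j=x_{j+1}$. Spin 1 must be $\uparrow$ at $x_1=0$, and $\Psi$ vanishes at $x_N=L$.

Use the basis $|\pm\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$ at odd $j$ and $|\pm\rangle=(|\!\downarrow\rangle\pm|\!\uparrow\rangle)/\sqrt2$ at even $j$. The singlet constraint becomes $\Psi_{..++..}=\Psi_{..--..}=0$ and $\Psi_{..+-..}=\Psi_{..-+..}$. The constraint at $x_1=0$ becomes $\Psi_{+\dots}=\Psi_{-\dots}$.

Replacing each component of a real ground state by its absolute value therefore gives another ground state. Its components solve the Helmholtz equation, so each is either strictly positive in the interior or identically zero. If one vanishes, any component matched to it has zero value and zero normal derivative on the common face, and so vanishes too. The matchings connect all $2^N$ components.

Hence no component of a real ground state has an interior zero. This excludes degeneracy, since a combination of two ground states could be made to vanish at a point. The state $|\!\uparrow\downarrow\uparrow\cdots\rangle$ has positive coefficients in our basis, so it overlaps the ground state. Conservation of $\Delta N$ gives Eq. (3).

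### B. Bethe equations

Consider superpositions of plane waves with momenta $\pm k_j$ and energy $\sum_jk_j^2$. With $\Pi$ the spin exchange, the boundary conditions require the amplitudes to obey

$$
\mathcal A(..q,p..)=-\Pi R(p-q)\,\mathcal A(..p,q..),\qquad R(u)=\frac{u-2i\eta\Pi}{u-2i\eta},
$$

$$
\mathcal A(p,..)=-\frac{\kappa-ip\sigma_1^z}{\kappa+ip}\,\mathcal A(-p,..),\qquad \mathcal A(..,-p)=-e^{2ipL}\mathcal A(..,p).
$$

These involve the rational $R$ matrix and a diagonal solution of its reflection equation. Their consistency conditions are eigenvalue equations for Sklyanin's transfer matrix, which the algebraic Bethe ansatz solves [15].

Write $N=2M$ or $2M+1$, and define

$$
\xi=\kappa-\eta,\qquad \Phi(u)=\prod_{j=1}^N(u^2-k_j^2),\qquad Q(u)=\prod_{\alpha=1}^M(u^2-\lambda_\alpha^2).
$$

For even $N$ we flip $M$ spins of the all-$\downarrow$ state and set $c(u)=1$, $d(u)=\xi-iu$, and $b=1$. For odd $N$ we flip $M$ spins of the all-$\uparrow$ state and set $c(u)=\kappa-iu$, $d(u)=1$, and $b=0$. Sklyanin's vector, if nonzero, gives an eigenstate when each $k=k_j$ and $\lambda=\lambda_\alpha$ satisfies

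$$
c(k)e^{ikL}Q(k+i\eta)=c(-k)e^{-ikL}Q(k-i\eta),\tag{5a}
$$

$$
\frac{d(\lambda)\,c(i\eta-\lambda)\,(\lambda+i\eta)\,\Phi(\lambda+i\eta)}{d(-\lambda)\,c(i\eta+\lambda)\,(\lambda-i\eta)\,\Phi(\lambda-i\eta)}=-\frac{Q(\lambda+2i\eta)}{Q(\lambda-2i\eta)}.\tag{5b}
$$

The $k_j$ are complex in general. We therefore work with the unoccupied solutions of Eq. (5a), or holes, in the spirit of Woynarovich's complementary solutions [16]. Equation (5a) says that

$$
f(u)\equiv\frac{c(u)e^{iuL}Q(u+i\eta)-c(-u)e^{-iuL}Q(u-i\eta)}{2iu}=\Phi(u)F(u)\tag{6}
$$

with $F$ even and entire. Evaluate Eq. (6) at $u=\lambda_\alpha\pm i\eta$ and substitute into Eq. (5b). The factors of $\Phi$ cancel, and the result says that $Q$ divides

$$
G(u)=\frac{d(u)e^{iuL}F(u-i\eta)-d(-u)e^{-iuL}F(u+i\eta)}{2iu}.\tag{7}
$$

For $u>0$ and real $v^2$, let $\varphi(u,v)=\arg[(\eta+iu)^2+v^2]\in(0,\pi)$. Denote the zeros of $F$ by $\pm h_\ell$, and put

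$$
Z_0(u)=Lu-(1-b)\arg(\kappa+iu)-\sum_\alpha\varphi(u,\lambda_\alpha),\qquad Y_0(u)=Lu+\sum_{\ell\ge1}\varphi(u,h_\ell).
$$

Appendix A proves the following for all parameters. The ground-state energy is $E_N=\sum_jk_j^2$ for a solution of Eqs. (6) and (7) in which all $h_\ell$ are positive and simple, all $\lambda_\alpha^2$ are real, and

$$
Z_0(h_\ell)=\pi\ell,\qquad
\begin{cases}Y_0(\lambda_\alpha)=\pi\alpha,&N\text{ odd},\\ \pi(\alpha-1)<Y_0(\lambda_\alpha)<\pi\alpha,&N\text{ even}.\end{cases}\tag{8}
$$

The only exception is that $\lambda_1^2$ may be nonpositive for even $N$.

### C. Ground-state energy at finite density

Let $A_p(x)=p/[\pi(p^2+x^2)]$ and $(Kg)(\lambda)=\int_{-B}^BA_{2\eta}(\lambda-\lambda')g(\lambda')\,d\lambda'$. The standard dressed charge and dressed energy of the uniform gas are defined on the whole real line by

$$
\zeta+K\zeta=1,\qquad \varepsilon+K\varepsilon=2(\lambda^2-\eta^2-\mu).\tag{9}
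$$

The density $n$ fixes $B$ and the chemical potential $\mu$ through

$$
n=\frac2\pi\int_{-B}^B\zeta\,d\lambda,\qquad \varepsilon(\pm B)=0.\tag{10}
$$

The operator $K$ preserves positivity and has supremum norm $q=(2/\pi)\arctan(B/2\eta)<1$. Thus $\zeta=(1-K^2)^{-1}(1-K)1>0$, which gives $1-q\le\zeta\le1$. Also $dn/dB=4\zeta(B)^2/\pi>0$ and $2B/\pi\le n\le4B/\pi$. Equation (10) therefore has exactly one solution for each $n>0$.

Define

$$
W(p)=-\frac12\int_{-B}^BA_p\,\varepsilon\,d\lambda .
$$

For $N=nL+O(1)$ and $\kappa\ne0,\eta,2\eta$, Appendix B shows that

$$
E_N-\mu N=C_L+\Omega_{\rm even/odd}+O(1/L),\tag{11}
$$

uniformly for $n$ in compact subsets of $(0,\infty)$. The constant $C_L$ depends on neither $\kappa$ nor the parity of $N$. The boundary terms are:

| Range | $\Omega_{\rm odd}$ | $\Omega_{\rm even}$ |
|---|---|---|
| $\kappa<0$ | $2W(\eta)-W(\eta-\kappa)-\mu$ | $-W(\eta-\kappa)$ |
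| $0<\kappa<\eta$ | $W(\eta+\kappa)-\kappa^2-\mu$ | $-W(\eta-\kappa)$ |
| $\eta<\kappa<2\eta$ | $W(\eta+\kappa)-\kappa^2-\mu$ | $\Omega_{\rm odd}+W(\kappa-\eta)+W(3\eta-\kappa)-(2\eta-\kappa)^2-\mu$ |
| $\kappa>2\eta$ | $W(\eta+\kappa)-\kappa^2-\mu$ | $\Omega_{\rm odd}+2W(\eta)-\mu$ |

## IV. Contact potential across the crossover

### A. Population-imbalance transition

The energy cost of the excess atom is the odd-even staggering

$$
E_Y=\lim_{L\to\infty,\;N/L\to n}(-1)^N\Big[\tfrac12(E_{N+1}+E_{N-1})-E_N\Big]=\Omega_{\rm odd}-\Omega_{\rm even}.\tag{12}
$$

For $0\le p<\eta$, define $e(p)=W(\eta+p)+W(\eta-p)-p^2-\mu$. The four rows of the table give, in order,

$$
E_Y=e(0),\qquad e(\kappa),\qquad -e(2\eta-\kappa),\qquad -e(0).\tag{13}
$$

To evaluate $e(p)$, introduce $s(x)=1/[4\eta\cosh(\pi x/2\eta)]$, whose Fourier transform is $1/(2\cosh\eta\omega)$. It satisfies

$$
s+s*A_{2\eta}=A_\eta,\qquad s*1=\tfrac12,\qquad s*x^2=\tfrac12(x^2+\eta^2).
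$$

Let the subscripts "in" and "out" denote restriction to $|\lambda|<B$ and $|\lambda|>B$. Convolving Eq. (9) with $s$ gives

$$
\tfrac12-A_\eta*\zeta_{\rm in}=s*\zeta_{\rm out},\qquad k^2-\mu-(A_\eta*\varepsilon_{\rm in})(k)=(s*\varepsilon_{\rm out})(k).\tag{14}
$$

Both sides of the second identity are analytic for $|\mathrm{Im}\,k|<\eta$. At $k=ip$ the left side is $e(p)$, because $A_\eta(\lambda+ip)+A_\eta(\lambda-ip)=A_{\eta+p}(\lambda)+A_{\eta-p}(\lambda)$. On the right side we use

$$
s(\lambda+ip)+s(\lambda-ip)=-\frac1\pi\frac{d}{d\lambda}\arctan\frac{\cos(\pi p/2\eta)}{\sinh(\pi\lambda/2\eta)}
$$

and integrate by parts with $\varepsilon(B)=0$. The four cases then combine into

$$
\boxed{\;E_Y=\frac1\pi\int_B^\infty\varepsilon'(\lambda)\,\arctan\!\left[\frac{\cos(\pi\bar\kappa/2\eta)}{\sinh(\pi\lambda/2\eta)}\right]d\lambda\;}\tag{15}
$$

where $\bar\kappa=\min\{\max(\kappa,0),2\eta\}$.

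Equation (15) also holds at $\kappa=0,\eta,2\eta$. Indeed, $\Omega_{\rm odd}$ and the right side of Eq. (15) are continuous there, so $\Omega_{\rm even}$ is too. Since $E_N$ decreases with $\kappa$ by Eq. (4), Eq. (11) extends to these points with an $o(1)$ error.

It remains to find the sign of $\varepsilon'$. Differentiating Eq. (9) and using $\varepsilon(\pm B)=0$ gives $\varepsilon'+\tilde K\varepsilon'=4\lambda$ for $\lambda>0$. Here $\tilde K$ integrates over $[0,B]$ with the positive kernel $A_{2\eta}(\lambda-\lambda')-A_{2\eta}(\lambda+\lambda')$.

Integrated over $[0,\infty)$, this kernel maps the function $\lambda$ to itself, so $\tilde K\lambda<\lambda$. Hence $\varepsilon'=4(1-\tilde K^2)^{-1}(1-\tilde K)\lambda\ge0$ on $[0,B]$, and so $\varepsilon'\le4\lambda$ there. It follows that $\varepsilon'\ge4(\lambda-\tilde K\lambda)>0$ for all $\lambda>0$. Therefore

$$
\operatorname{sgn}E_Y=\operatorname{sgn}(\eta-\kappa)\quad\text{at every density}.\tag{16}
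$$

As in Ref. [5], let both spins have the same chemical potential, so that the ground state minimizes $E_N-\mu N$. Take $N/L$ in any fixed compact range of positive densities and $L$ large. If $\eta>\kappa$, every odd $E_N$ lies above the mean of its neighbors and cannot give the minimum. If $\eta<\kappa$, the same holds for every even $E_N$. For $\kappa>0$, Eq. (3) then gives, in ordinary units,

$$
\Delta N=\begin{cases}0,&|U|>U_c,\\ 1,&|U|<U_c,\end{cases}\qquad U_c=\frac{2\hbar^2}{m(a_\uparrow-a_\downarrow)}.\tag{17}
$$

For $\kappa\le0$ the gas is balanced at every attraction. There is no reentrance and no step to $\Delta N>1$.

The density only decides on which side of the crossover the transition falls. As $n\to0$ we have $\mu\to-\eta^2$, which is the BEC side. Since $\varepsilon\le0$ on $[-B,B]$, Eq. (9) at $\lambda=B$ gives $\mu\ge B^2-\eta^2$. At high density the same $U_c$ thus lies on the BCS side.

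### B. Energy of the YSR state

The left side of the second identity in Eq. (14) is the energy of an unpaired fermion in the bulk, so the bulk gap is $E_g=e(0)$. The threshold for changing the fermion parity is $|E_Y|$. By Eq. (15), it lies below $E_g$ exactly when

$$
0<\kappa<2\eta .
$$

Across this window $E_Y$ decreases strictly from $E_g$ to $-E_g$. It obeys $E_Y(2\eta-\kappa)=-E_Y(\kappa)$ and crosses zero linearly.

In the BEC limit $W\to0$, and in the BCS limit $B/\eta\to\infty$ the arctangent can be linearized. Inside the window this gives

$$
E_Y\to(\eta-\kappa)\,(2\eta-|\eta-\kappa|)\quad(n/\eta\to0),\qquad \frac{E_Y}{E_g}\to\cos\frac{\pi\kappa}{2\eta}\quad(n/\eta\to\infty).\tag{18}
$$

The first limit can be checked by few-body arguments. A diatomic molecule costs $\eta^2-\kappa^2$ relative to half a free pair. For $\eta<\kappa<2\eta$ the Rydberg atom also binds a whole pair, with energy $-\kappa^2-(2\eta-\kappa)^2$. Comparing the two molecules gives $(2\eta-\kappa)^2-\eta^2$, as in Eq. (18). The many-body transition thus coincides with the vacuum threshold of the triatomic molecule.

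The second limit differs from the fixed-gap BdG formula $E_g\cos(\delta_\uparrow-\delta_\downarrow)$ [1], where $\delta_\sigma$ are the phase shifts at $k_f=\pi n/2$. For Eq. (2) that formula gives $-E_g\kappa/\sqrt{\kappa^2+k_f^2}$, an in-gap level at every $\kappa$ that varies on the scale $k_f$. The exact level crosses the whole gap on the much smaller scale $\eta$. This agrees with the narrowing found in Ref. [7], and Eq. (15) extends it to all couplings.

## V. Sign change for potentials of arbitrary range

We return to Eq. (1) with arbitrary bounded $V_\uparrow$ and $V_\downarrow$, and also allow the contact model. For $N_\uparrow,N_\downarrow\ge1$, the number-conserving gap function is the ground-state matrix element

$$
\Delta(x)=-U\langle N_\uparrow-1,N_\downarrow-1|\psi_\downarrow(x)\psi_\uparrow(x)|N_\uparrow,N_\downarrow\rangle .
$$

We show that, for all sufficiently small $x,x'>0$,

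$$
(-1)^{\Delta N}\,\Delta(x)\,\Delta(L-x')>0.\tag{19}
$$

Call the two ground states $\Psi'$ and $\Psi$, with $\uparrow$ coordinates $x_i$ and $\downarrow$ coordinates $y_j$. Each is unique, and is positive when both sets of coordinates are ordered [14]. Reordering gives

$$
\Delta(x)\propto\int d\mathbf r\,(-1)^{\nu(x,\mathbf r)}\,|\Psi'(\mathbf r)|\,|\Psi(x,x,\mathbf r)|.\tag{20}
$$

Here $\mathbf r$ lists the other $N-2$ atoms, and $\nu$ counts those to the left of $x$. We must show that the term $\nu=0$ dominates as $x\to0$.

First, both wave functions are Lipschitz continuous. To see this, write $\Psi=e^J\chi$ with $J=-\eta\sum_{ij}|x_i-y_j|$. In the contact model, add $-(\kappa+\eta N_\downarrow)\sum_ix_i$ to $J$. The delta functions cancel, and $\chi$ solves an elliptic equation with bounded lower-order coefficients and Dirichlet or Neumann conditions. Reflection in the walls and interior $W^{2,p}$ estimates give $\chi\in C^1$.

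Configurations with $\nu\ge1$ have volume $O(x)$. On them $\Psi=O(x)$, and at a hard wall also $\Psi'=O(x)$. They contribute $O(x^3)$ at a hard wall and $O(x^2)$ at the wall of Eq. (2).

For a lower bound, choose a product domain $D$ with $x_1,y_1\in(0,L/2)$ and the other atoms in disjoint intervals inside $(L/2,L)$. The interaction is attractive and the potentials are bounded. The Feynman-Kac formula therefore gives $|\Psi|\ge C\,e^{\nabla_D^2}|\Psi|$ on $D$, with $C>0$ and absorbing conditions on the added walls.

This heat kernel factorizes. For $\mathbf r$ in a fixed open set, $|\Psi(x,x,\mathbf r)|$ is thus at least $C'x^2$ at a hard wall and at least $C'x$ at the wall of Eq. (2). So $\nu=0$ dominates near $x=0$. Likewise $\nu=N-2$ dominates near $x=L$. Since $(-1)^N=(-1)^{\Delta N}$, Eq. (19) follows.

The association between $\Delta N=1$ and a sign change, found numerically in Ref. [5], is therefore exact. Moreover, the number of sign changes, when finite, is odd. A single negative dip between two positive regions cannot be the exact amplitude for $\Delta N=1$. The amplitude instead has the topology of the $\pi$ soliton that Kwon and Yakovenko found in mean-field theory for a clean wire with an odd particle number [17]. Equation (19) does not locate the nodes.

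## VI. Experimental implications

The critical coupling follows from two-body spectroscopy alone. The transition occurs when the binding energy $\hbar^2\kappa^2/2m$ of the Rydberg molecule equals half the pair binding energy $\hbar^2/ma_{1D}^2$. Tubes of different densities, each able to exchange atoms with a reservoir, switch at the same coupling. Molecular line spectroscopy could also follow the change between the two forms in Eq. (18).

There is a local signature as well. Equation (4) gives $n_\uparrow(0)=-\partial E_N/\partial\kappa$. Since $E_N$ is concave in $\kappa$, the limit in Eq. (11) may be differentiated. On entering the imbalanced phase, the $\uparrow$ density at the Rydberg atom jumps by

$$
\delta n_\uparrow(0)=\frac1{2\eta}\int_B^\infty\frac{\varepsilon'(\lambda)\,d\lambda}{\sinh(\pi\lambda/2\eta)}>0 .
$$

In the dilute limit this tends to $2\eta$, the value for one molecule at $\kappa=\eta$.

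These predictions require $k_fR_0\ll1$. The examples of Ref. [5] have $k_fR_0\approx15$-$17$, so Eq. (17) does not give their critical couplings. Equation (19) applies to them directly.

## VII. Summary and outlook

For a short-range potential that is resonant for one spin, the imbalance transition survives all quantum fluctuations and occurs at $a_{1D}=a_\uparrow-a_\downarrow$ at every density. Equation (15) gives the YSR energy throughout the crossover. For potentials of any range, an odd imbalance forces a sign change of the pair amplitude.

We have not computed finite-range corrections to $U_c$, which generally break integrability. The positions of the nodes and the dynamics after a Rydberg excitation also remain open.

## Appendix A: Roots of the ground state

We continue from the free gas, a strategy related to those of Ref. [18]. Replace $(\eta,\kappa)$ by $(t\eta,t\kappa)$ with $0\le t\le1$, at fixed $N$ and $L$.

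**Small $t$.** At $t=0$ the $\uparrow$ and $\downarrow$ momenta are $\pi(j-\frac12)/L$ and $\pi j/L$, which are all distinct. Let $k_1,\dots,k_M$ belong to the flipped spins, and put $\lambda_\alpha=k_\alpha+t\eta z_\alpha$.

At $t=0$, Eq. (5b) becomes $(z_\alpha+i)/(z_\alpha-i)=-1$, so $z_\alpha=0$. Equation (5a) then reduces to free quantization. The Jacobian in $(k,z)$ is triangular and invertible, so a real solution exists and is analytic near $t=0$.

In Sklyanin's creation operator at $u=\lambda_\alpha+it\eta$, all $R$ matrices tend to 1 except one, which tends to $2\Pi-1$ and flips spin $\alpha$. The Bethe vector therefore has a nonzero limit. Its energy tends to the nondegenerate free ground-state energy, so it is the ground state for small $t$.

**Continuation of the equations.** The forms (4) are an analytic family in $t$, and the ground state is nondegenerate. It is therefore analytic in $t$ [19]. By interior regularity, so are its derivatives at any interior point.

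For small $t$ we have $\prod_j(u^2+\partial_j^2)\Psi=\Phi(u)\Psi$. Evaluate this on one of the positive components of Sec. III A at a fixed interior point. This continues the coefficients of $\Phi$ real-analytically to all $t$, and the identity $E_N=\sum_jk_j^2$ persists.

Divisibility of $f$ by $\Phi$ means $\oint u^j(f/\Phi)\,du=0$ for $0\le j<2N$, with a contour enclosing the zeros of $\Phi$. These are linear equations for the coefficients of $Q$, analytic in $t$. At $t=0$, $f$ equals $Q\sin(uL)/u$ or $-Q\cos uL$, and the monic solution is unique. Cramer's rule thus continues $Q$ meromorphically. Both divisibility statements, Eqs. (6) and (7), persist at least up to the first pole of $Q$.

**Properties of the roots.** Suppose that Eq. (8) holds at some $t>0$, and absorb $t$ into $\eta$ and $\kappa$. Then

$$
\pi\ell\le Lh_\ell\le\pi(\ell+M+1),\qquad 0<L\lambda_\alpha\le\pi M\quad\text{if }\lambda_\alpha^2>0.\tag{A1}
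$$

Since $F$ is even and of exponential type, $F(u)=F(0)\prod_\ell(1-u^2/h_\ell^2)$. For $u>0$, the condition $G(u)=0$ therefore reads

$$
\sin Y_0=0\quad(N\text{ odd}),\qquad \xi\sin Y_0=u\cos Y_0\quad(N\text{ even}).\tag{A2}
$$

For even $N$ and $\lambda_1=iy$ with $y>0$, it reads

$$
\frac{\xi-y}{\xi+y}=e^{-2yL}\,\frac{F(iy-i\eta)}{F(iy+i\eta)}\in(0,e^{-2yL}].
$$

This requires

$$
\xi>0,\qquad \xi\tanh(yL)\le y<\xi.\tag{A3}
$$

**Continuation of Eq. (8).** By Rouché's theorem, all sufficiently large zeros of $F$ are real and simple, locally uniformly in $t$. The finitely many other simple real zeros remain real under a small change of $t$. So do the simple real roots $\lambda_\alpha^2$.

The labels cannot change either. The values $Z_0(h_\ell)$ are continuous and lie in $\pi\mathbb Z$. By Eq. (A2), $Y_0(\lambda_\alpha)$ lies in $\pi\mathbb Z$ for odd $N$ and avoids positive multiples of $\pi$ for even $N$. Thus Eq. (8) is an open condition in $t$.

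It is also closed. Equations (A1) and (A3) bound the roots of $Q$, which excludes a pole. By Hurwitz's theorem, the zeros of the limiting $F$ are the limits of the $\pm h_\ell$. Distinct labels prevent collisions among the holes and among the $\lambda_\alpha^2$.

Finally, at $t=0$ the holes are the empty free levels of the unflipped spin, $Lh_\ell=\pi[M+\ell+(1-b)/2]$. They are real, simple, and above all $\lambda_\alpha$. As $t\to0$, $\varphi(h_\ell,\lambda_\alpha)\to\pi$ and $\sum_\ell\varphi(\lambda_\alpha,h_\ell)\to0$. This gives Eq. (8) for small $t$, and hence for all $t\le1$.

## Appendix B: The large-box limit

Fix $\eta$, $\kappa\notin\{0,\eta,2\eta\}$, and a bound $N/L\le n_{\max}$. All constants below depend only on these, and $L$ is large.

**Counting functions.** Let $N$ be even. If $\xi<0$, all $\lambda_\alpha$ are real by Eq. (A3), and they are nonzero because $G(0)\propto\xi Y_0'(0)-1$. If $\xi>1/L$, this expression, Eq. (A2), and $Y_0'\ge L$ exclude $\lambda_1^2\ge0$. Then $\lambda_1=iy$, and Eq. (A3) puts $y$ exponentially close to $\xi$.

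Define the set

$$
\mathcal P=\begin{cases}\{\kappa\},&N\text{ odd},\\ \varnothing,&N\text{ even},\ \kappa<\eta,\\ \{\eta+y,\ \eta-y\},&N\text{ even},\ \kappa>\eta.\end{cases}
$$

Let $r\in\{0,1\}$ count its negative elements. Let $\Lambda$ be the set of the $2M'$ real zeros of $Q$, so that $N=2M'+|\mathcal P|$. With $\theta_p(u)=\arctan(u/p)$, put

$$
Z(u)=Lu-\sum_{\lambda\in\Lambda}\theta_\eta(u-\lambda)-\sum_{p\in\mathcal P}\theta_p(u),\qquad Y=Y_0-b\,\theta_\xi,
$$

where $Y_0$ is extended as an odd function. Equations (8) and (A2) say that $Z(h_\ell)=\pi(\ell+r)$, and that $Y=\pi,2\pi,\dots,\pi M'$ on the positive elements of $\Lambda$.

We have $Y'\ge L-O(1)$. Set $\rho=Y'/\pi$, and define $B_L$ by $Y(B_L)=\pi(M'+\frac12)$. Then $B_L$ is bounded.

**Monotonicity of $Z$.** Suppose first that $Z'\ge0$ on the real line. Sums of Lorentzians over the holes and over $\Lambda$ then equal integrals against $Z'/\pi$ and $\rho$, up to $O(1)$. Using $A_\eta*A_\eta=A_{2\eta}$, we obtain

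$$
(1+K)\rho=2L/\pi+O(1),
$$

with cutoff $B_L$. Hence $\rho=2L\zeta/\pi+O(1)$. The first identity in Eq. (14) gives

$$
Z'=L(1-2A_\eta*\zeta_{\rm in})+O(1)=2L\,s*\zeta_{\rm out}+O(1)\ge c_0L\tag{B1}
$$

for some $c_0\in(0,1)$, because $\zeta\ge1-q$ and $B_L$ is bounded.

Thus $\inf Z'/L$ never lies in $[0,c_0)$. At fixed $N$ it is continuous in $L$ and tends to 1 as $L\to\infty$. Equation (B1) therefore holds without the initial supposition.

**Energy.** Since $Z''=O(L)$ near the real axis, there is a fixed $\delta>0$ such that $\mathrm{Im}\,Z(u)\ge\frac12c_0L\,\mathrm{Im}\,u$ for $0\le\mathrm{Im}\,u\le\delta$.

The zeros of $f$ are the nonzero solutions of $e^{2iZ}=1$. The real ones are the holes and, if $r=1$, a pair $\pm k_0$ with $Z(k_0)=\pi$ and $k_0=O(1/L)$. All other zeros belong to $\Phi$ and have $|\mathrm{Im}\,u|>\delta$.

The function $e^{2iZ}$ is $e^{2iLu}$ times $N$ rational factors. For large $|u|$ in the upper half plane, each factor has modulus at most $\exp(C\,\mathrm{Im}\,u/|u|^2)$. So $|e^{2iZ}|\le e^{-L\,\mathrm{Im}\,u}$ beyond a fixed radius $u_0$.

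It follows that $\ln(1-e^{2iZ})$ is single valued and exponentially small on the boundary of $\{\mathrm{Im}\,u>\delta,\ |u|<u_0\}$. By the argument principle, the sum of $u^2$ over the enclosed zeros equals the sum over the enclosed poles, up to an exponentially small term. The poles are $\lambda+i\eta$ with $\lambda\in\Lambda$, and $ip$ with $0<p\in\mathcal P$. Therefore

$$
E_N=\sum_{\lambda\in\Lambda}(\lambda^2-\eta^2)-\sum_{0<p\in\mathcal P}p^2+O(L^{-2}).\tag{B2}
$$

**Root density.** Poisson summation gives

$$
\sum_{Z(x)\in\pi\mathbb Z}A_\eta(\lambda-x)=\frac1\pi\sum_{j\in\mathbb Z}\int A_\eta(\lambda-x)\,Z'(x)\,e^{2ijZ(x)}dx .
$$

Shifting the contour by $\pm i\delta$ shows that the terms with $j\ne0$ are exponentially small. To obtain the sum over holes, we remove $x=0$ and, if present, $x=\pm k_0$. This yields

$$
\rho(\lambda)=\frac{2L}\pi-\sum_{\lambda'\in\Lambda}A_{2\eta}(\lambda-\lambda')-\beta(\lambda)+O(L^{-2}),
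$$

$$
\beta=(1+2r)A_\eta+bA_\xi+\sum_{p\in\mathcal P}\operatorname{sgn}(p)\,A_{\eta+|p|}.
$$

Since $Z'\le L+O(1)$, the holes are separated by at least $\pi/[L+O(1)]$, so $Y''$ and $Y'''$ are $O(L)$. The midpoint rule then gives, for smooth $g$,

$$
\sum_{\lambda\in\Lambda}g(\lambda)=\int_{-B_L}^{B_L}g\rho\,d\lambda-g(0)+O(1/L).\tag{B3}
$$

Consequently

$$
(1+K)\rho=2L/\pi+A_{2\eta}-\beta+O(1/L).\tag{B4}
$$

For $N=nL+O(1)$, Eq. (B3) with $g=1$ and $dn/dB>0$ give $B_L=B+O(1/L)$.

Now apply Eq. (B3) to Eq. (B2), subtract $\mu N$, and use Eq. (B4) with the symmetry of $K$. The extensive term is $(L/\pi)\int\varepsilon$, with cutoff $B_L$. At fixed $\mu$, its derivative with respect to the cutoff is $(2L/\pi)\,\varepsilon(B)\zeta(B)=0$ at $B$. Replacing $B_L$ by $B$ thus costs only $O(1/L)$, and we find

$$
E_N-\mu N=C_L+2rW(\eta)+bW(\xi)+\sum_{p\in\mathcal P}\big[\operatorname{sgn}(p)\,W(\eta+|p|)-\mu\big]-\sum_{0<p\in\mathcal P}p^2+O(1/L),
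$$

where

$$
C_L=\frac L\pi\int_{-B}^B\varepsilon\,d\lambda+W(\eta)-W(2\eta)+\eta^2+\mu .
$$

Inserting $\mathcal P$ with $y\to\kappa-\eta$, and using $W(-p)=-W(p)$, gives Eq. (11) and the table.

## References

[1] L. Yu, Acta Phys. Sin. **21**, 75 (1965); H. Shiba, Prog. Theor. Phys. **40**, 435 (1968); A. I. Rusinov, JETP Lett. **9**, 85 (1969).

[2] A. Sakurai, Prog. Theor. Phys. **44**, 1472 (1970).

[3] M. I. Salkola, A. V. Balatsky, and J. R. Schrieffer, Phys. Rev. B **55**, 12648 (1997).

[4] E. Vernier, D. Pekker, M. W. Zwierlein, and E. Demler, Phys. Rev. A **83**, 033619 (2011).

[5] C.-C. Chien, S. T. Rittenhouse, S. I. Mistakidis, and H. R. Sadeghpour, *Tunable pairing with local spin-dependent Rydberg molecule potentials in an atomic Fermi superfluid*, Phys. Rev. A **111** (2025), arXiv:2502.09836.

[6] T. Bortolin, A. Iucci, and A. M. Lobos, *Quantum phase diagram of Shiba impurities from bosonization*, arXiv:1904.02834.

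[7] P. R. Pasnoori, N. Andrei, C. Rylands, and P. Azaria, *Rise and fall of Yu-Shiba-Rusinov bound-states in charge conserving s-wave one-dimensional superconductors*, arXiv:2111.05909.

[8] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[9] F. Woynarovich, Phys. Lett. A **108**, 401 (1985).

[10] N. Oelkers, M. T. Batchelor, M. Bortz, and X.-W. Guan, arXiv:cond-mat/0511694.

[11] M. Shiroishi and M. Wadati, J. Phys. Soc. Jpn. **66**, 1 (1997); T. Deguchi and R. Yue, arXiv:cond-mat/9704138.

[12] G. Bedürftig and H. Frahm, J. Phys. A **30**, 4139 (1997).

[13] T. Deguchi, R. Yue, and K. Kusakabe, arXiv:cond-mat/9803008.

[14] W. Marshall, Proc. R. Soc. A **232**, 48 (1955); E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[15] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988).

[16] F. Woynarovich, J. Phys. C **16**, 6593 (1983).

[17] H.-J. Kwon and V. M. Yakovenko, Phys. Rev. Lett. **89**, 017002 (2002).

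[18] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966); E. H. Lieb and F. Y. Wu, Physica A **321**, 1 (2003).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
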